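\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\Rev}{\textup{\textsc{Rev}}}
\newcommand{\BRev}{\textup{\textsc{BRev}}}
\newcommand{\DirRev}{\textup{\textsc{DirRev}}}
\newcommand{\Ronen}{\textup{\textsc{RonenRev}}}
\newcommand{\DSIC}{\textup{\textsc{DSICRev}}}
\newcommand{\BIC}{\textup{\textsc{BICRev}}}
\newcommand{\Gap}{\textup{\textsc{Gap}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hD}{\hat{\mathcal{D}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\Cube}{Cube}
\allowdisplaybreaks

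\title{Tight Bounds for Smoothed Multi-Item Auctions\\ with Correlated Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $m$ items to an additive buyer whose values are arbitrarily correlated. Psomas, Schvartzman and Weinberg showed that after a random perturbation of relative magnitude $\delta$, in their Square-Shift model, pricing the grand bundle is a finite approximation to the optimal revenue. For two items they placed the worst-case ratio between $\Omega(\delta^{-1/7})$ and $O(1/\delta)$. For many items their bounds are exponentially far apart.

We show that the ratio is $(1+1/\delta)^m-(1/\delta)^m$, up to a factor between $1/2$ and $4$, for all $m$ and all $\delta>0$. The factor is $1+O(\delta)$ uniformly in $m$, and we also find its limit as $m\to\infty$. For two items the ratio is $2/\delta+O(1)$. For $\delta\le1$, the same expression is tight for any number of buyers.

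The lower bound comes from an identity that holds in every scale-free perturbation model: in the worst case, the optimal mechanism gains as much over bundling as a seller who observes the direction of the value vector. The same construction shows that no model of small perturbations avoids an exponential dependence on $m$. Finally, for fixed $m$ we determine the best guarantee of a menu of any given size, up to constant factors. In particular, $\Theta(\delta^{-(m+1)})$ entries are necessary and sufficient for a constant approximation.
\end{abstract}

\section{Introduction}\label{sec:intro}

How much revenue does a seller give up by using a simple mechanism? For one additive buyer with independent item values, she loses at most a constant factor~\cite{HN17,BILW14}. With correlated values she can lose everything. Already for two items, the optimal revenue $\Rev$ can be infinite while the revenue $\BRev$ from pricing the grand bundle is finite~\cite{BCKW15,HN19}.

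Psomas, Schvartzman and Weinberg~\cite{PSW19} asked whether this separation survives noise, in the spirit of smoothed analysis~\cite{ST04}. In their \emph{Square-Shift} model, a vector $x\in\R^m_+$ is drawn from an arbitrary distribution $\D$. Each coordinate is then increased by an independent uniform amount in $[0,\delta\max_j x_j]$. Write $\hD$ for the resulting distribution, and $\Gap(m,\delta)$ for the supremum of $\Rev(\hD)/\BRev(\hD)$ over all $\D$. Their main theorem says that this quantity is finite. For two items they prove
\[
\Omega(\delta^{-1/7})\le \Gap(2,\delta)\le(\sqrt2\,\pi+o(1))/\delta\qquad(\delta\to0).
\]
For $m$ items they prove a lower bound of order $2^m/m$ for small $\delta$, and the upper bound
\begin{equation}\label{eq:old}
\Gap(m,\delta)\le\Big(\sqrt{\tfrac{\pi e}{2}}\cdot\tfrac{1+\delta}{\delta}\Big)^m(1+\delta)\log(1+\delta)\,m^{3/2}.
\end{equation}
These bounds leave open both the exponent of $1/\delta$ and the base of the exponential in $m$. We determine both, along with the leading constant.

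\subsection{What Determines the Smoothed Gap?}

The answer is the volume of the shell $[0,1+\delta]^m\setminus[0,1]^m$, measured in cubes of side $\delta$:
\[
S=S(m,\delta)=\Big(1+\frac1\delta\Big)^m-\Big(\frac1\delta\Big)^m .
\]

\begin{restatable}{theorem}{thmMain}\label{thm:main}
In the Square-Shift model, for all $m\ge1$ and $\delta>0$,
\[
\frac{2+\delta}{2+2\delta}\cdot S\;\le\;\Gap(m,\delta)\;\le\;\min\{4,\,1+8\delta\}\cdot S .
\]
Moreover, for every fixed $\delta$, $\;\Gap(m,\delta)/S\to(1+\delta)^2/(1+\delta+\delta^2)$ as $m\to\infty$.
\end{restatable}

For two items this gives $2/\delta\le\Gap(2,\delta)\le2/\delta+20$ for every $\delta>0$. For fixed $m$ and $\delta\to0$, it gives $\Gap(m,\delta)\sim m\,\delta^{-(m-1)}$. The bound~\eqref{eq:old} exceeds $S$ by a factor of more than $2^m$.

The upper bounds of~\cite{PSW19} begin by telling the seller the \emph{direction} $v/\sum_jv_j$ of the buyer's value vector $v$. She can then post a separate bundle price for every direction. We call her revenue $\DirRev$. On a particular distribution, $\DirRev$ can be far larger than $\Rev$. Our second theorem shows that in the worst case this relaxation loses nothing. A perturbation model is \emph{scale-free} if it commutes with a change of currency, as Square-Shift does.

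\begin{restatable}{theorem}{thmDir}\label{thm:dir}
In every scale-free perturbation model,
\[
\sup_{\D}\frac{\Rev(\hD)}{\BRev(\hD)}=\sup_{\D}\frac{\DirRev(\hD)}{\BRev(\hD)} .
\]
\end{restatable}

The proof uses a small, strictly convex set of lotteries that crawls along the diagonal of $[0,1]^m$. Each step pushes its boundary slightly outward in one group of directions. Over the whole trip, every direction is sold almost the entire bundle, in many small installments. Each installment is aimed at its own scale of values, so one bundle price cannot collect two of them.

The authors of~\cite{PSW19} also asked whether a different smoothed model could avoid the exponential dependence on $m$. No model of small perturbations can. The next theorem assumes only that the average coordinate moves, in expectation, by at most $\delta$ times the largest value. The noise need not be bounded, independent across items, or scale-free.

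\begin{restatable}{theorem}{thmBarrier}\label{thm:barrier}
Let $m\ge2$ and $0<\delta\le1/100$. In every perturbation model $x\mapsto\hat x$ that satisfies $\E\|\hat x-x\|_1\le\delta m\|x\|_\infty$ for all $x$,
\[
\sup_{\D}\frac{\Rev(\hD)}{\BRev(\hD)}\ge\frac1{12}\Big(\frac1{100\,\delta}\Big)^{m-1}.
\]
\end{restatable}

\subsection{Extensions: Many Buyers and Larger Menus}

With $n$ buyers, the simple benchmark of~\cite{PSW19} is Ronen's auction~\cite{Ronen01} for the grand bundle. Their guarantee for $m$ items is four times~\eqref{eq:old}. We show that $S$ is again the right answer.

\begin{restatable}{theorem}{thmMulti}\label{thm:multi}
Consider $n$ buyers and $m$ items in the Square-Shift model. Let $\Rev$ denote $\DSIC$ for correlated buyers and $\BIC$ for independent buyers. Then
\[
\Rev(\hD)\le\big(\min\{4,1+8\delta\}\,S+m+4\big)\cdot\Ronen(\hD).
\]
For $m\ge2$, $\delta\le1$ and every $n\ge1$, the worst-case ratio $\Rev(\hD)/\Ronen(\hD)$ lies between $\frac{2+\delta}{2+2\delta}S$ and $\min\{7,1+11\delta\}S$.
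\end{restatable}

We then return to one buyer and give the seller more room. Let $\Rev_C$ be the best revenue from a menu with at most $C$ entries, so that $\Rev_1=\BRev$.

\begin{restatable}{theorem}{thmMenu}\label{thm:menu}
Fix $m\ge2$. In the Square-Shift model, for all $0<\delta\le1$ and $C\ge1$,
\[
\sup_{\D}\frac{\Rev(\hD)}{\Rev_C(\hD)}=\Theta\Big(1+\delta^{-(m-1)}\,C^{-\frac{m-1}{m+1}}\Big),
\]
where the implied constants depend only on $m$.
\end{restatable}

Thus a constant approximation needs $\Theta(\delta^{-(m+1)})$ entries, which is $\Theta(\delta^{-3})$ for two items. This answers the constant-factor version of the menu-complexity question in~\cite{PSW19}. For the $(1-\eps)$ version that they pose, it gives only the lower bound.

There is also a consequence without smoothing. Hart and Nisan~\cite{HN19} showed that $\Rev_C/\BRev$ is always at most $C$ and can be $\Omega(C^{1/7})$. We obtain the exact exponent, which is $1/3$ for two items.

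\begin{corollary}\label{cor:HN}
For fixed $m\ge2$, the supremum of $\Rev_C(F)/\BRev(F)$ over all distributions $F$ on $\R^m_+$ is $\Theta(C^{(m-1)/(m+1)})$.
\end{corollary}

\subsection{Related Work and Roadmap}

The closest work is~\cite{PSW19}, and we know of no later improvement of its bounds. We take from it the model, the benchmarks, and the plan of conditioning on the direction and then bounding a density. The technique of placing types at widely separated scales, with lotteries arranged in growing shells, is due to Briest et al.~\cite{BCKW15} and Hart and Nisan~\cite{HN19}. Psomas, Schvartzman and Weinberg~\cite{PSW22} later showed that the framework of~\cite{HN19} captures every separation up to a constant factor, and we borrow their dyadic price classes. What our construction adds is that it loses only a factor $1-\eps$ and applies to arbitrary disjoint sets of directions.

For independent items, the menu size needed for near-optimal revenue is studied in~\cite{BGN17,Gon18}. For correlated items, Chawla, Teng and Tzamos~\cite{CTT19} escape the infinite gap in a different way, by restricting to buy-many mechanisms.

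Several of our tools are familiar. The multi-buyer proof splits revenue into a virtual-value term and a welfare term, as in~\cite{Ronen01,Yao15,CDW16}. Discounting prices to protect revenue is an idea attributed to Nisan in~\cite{BBHM08}. Lemma~\ref{lem:caps} uses an outer parallel body, as in classical polytope approximation~\cite{Dudley74,BI75}. The number $S$ is the integral of the largest density that the noise can place on a direction, a quantity known in universal coding as a Shtarkov sum~\cite{Sht87}.

\medskip\noindent\textbf{Roadmap:} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lower} gives the lower-bound construction and proves Theorems~\ref{thm:dir} and~\ref{thm:barrier}. Section~\ref{sec:upper} proves the Square-Shift upper bounds for one buyer and for many. Section~\ref{sec:menus} treats larger menus. The limit $m\to\infty$ in Theorem~\ref{thm:main} is computed in Appendix~\ref{app:limit}.

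\section{Preliminaries}\label{sec:prelim}

Buyers are additive, quasi-linear and risk-neutral. For $v\in\R^m_+$, let $|v|=\sum_jv_j$ be the value of the grand bundle. For $v\ne0$, let $\dir(v)=v/|v|$, a point of the simplex $\Delta=\{w\in\R^m_+:|w|=1\}$. We will use the elementary inequality $\|\dir(v')-\dir(v)\|_1\le2\|v'-v\|_1/|v|$. All sets and functions are Borel.

\paragraph{Mechanisms and Benchmarks.}
A single-buyer \emph{mechanism} is an incentive compatible (IC) and individually rational (IR) pair $(q,p):\R^m_+\to[0,1]^m\times\R$. Its \emph{entries} are the pairs $(q(v),p(v))$. The optimal revenue is $\Rev(F)=\sup\E_{v\sim F}[p(v)]$, and the supremum is unchanged if we require $p\ge0$~\cite{HN17}. A \emph{menu} is a compact set of entries with nonnegative prices, from which the buyer picks a favorite. It always contains the null entry $(0,0)$, which does not count toward its size. Tie-breaking will not matter. We define
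\[
\BRev_{\ge T}(F)=\sup_{t\ge T}\,t\Pr[|v|\ge t],\qquad
\DirRev(F)=\sup_{\tau:\Delta\to[0,\infty]}\E\big[\tau(\dir v)\,\one\{v\neq0,\ |v|\ge\tau(\dir v)\}\big],
\]
with $\infty\cdot0=0$, and $\BRev=\BRev_{\ge0}$.

With $n$ buyers, buyer $i$ receives $q_i\in[0,1]^m$, and $\sum_iq_{ij}\le1$ for each item $j$. The benchmark $\DSIC$ is the optimal revenue of a dominant-strategy truthful, ex-post IR mechanism. For independent buyers, $\BIC$ is the optimal revenue of a Bayesian truthful, interim IR mechanism.\footnote{The pairing of benchmarks with assumptions is that of~\cite{PSW19}. For correlated buyers, Bayesian mechanisms can beat dominant-strategy ones by an unbounded factor even with one item~\cite{FLLT18}.} Let $T_i=\max_{i'\ne i}|v_{i'}|$, with $T_1=0$ if $n=1$. Ronen's auction offers buyer $i$ the bundle at the best price that is at least $T_i$, given $v_{-i}$. In the Square-Shift model, ties between positive bundle values have probability zero, so
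\[
\Ronen=\sum_i\E\big[\BRev_{\ge T_i}(\text{law of $v_i$ given $v_{-i}$})\big].
\]

\paragraph{Models.}
A \emph{perturbation model} is a Markov kernel $x\mapsto\hat x$ on $\R^m_+$ that fixes $0$ and has $\E|\hat x|<\infty$ for each $x$. We call $x$ the \emph{seed}, and $\hD$ is the law of $\hat x$ when $x\sim\D$. The model is \emph{scale-free} if $\widehat{\lambda x}$ has the law of $\lambda\hat x$ for all $\lambda>0$. Its $\Gap$ is the supremum of $\Rev(\hD)/\BRev(\hD)$. All such suprema range over distributions with a positive and finite denominator.

In the Square-Shift model, $\hat x$ is uniform on $\Cube(x)=x+\delta\|x\|_\infty[0,1]^m$. With several buyers, the seeds may be correlated, but each buyer's seed is perturbed independently.

\paragraph{Coordinates.}
Square-Shift is easiest to analyze when directions are represented by points of $Z=\{z\in\R^m_+:\|z\|_\infty=1\}$. This set is a union of $m$ unit cubes of dimension $m-1$. Let $dz$ be Lebesgue measure on $Z$, and let $\E_z$ denote the average with respect to $dz/m$. If $v=\rho z$, then $dv=\rho^{m-1}d\rho\,dz$. Two facts will be used repeatedly:
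\begin{equation}\label{eq:facts}
\frac1{\delta^m}\int_1^{1+\delta}\rho^{m-1}d\rho=\frac Sm,\qquad\qquad \E_z\Big[\frac m{|z|}\Big]\le2 .
\end{equation}
For the second, note that $|z|$ is $1$ plus a sum of $m-1$ independent $U[0,1]$ variables. By convexity, replacing them with fair coin flips can only increase $\E[1/|z|]$. The result is $\frac2m(1-2^{-m})$.

We close with Myerson's payment identity~\cite{Myerson81}, applied along each ray.

\begin{lemma}\label{lem:ray}
For every mechanism there are thresholds $\tau_\theta(w)\in[0,\infty]$, for $\theta\in[0,1)$ and $w\in\Delta$, such that for all $r>0$
\[
p(rw)\le\int_0^1\tau_\theta(w)\,\one\{r\ge\tau_\theta(w)\}\,d\theta
\qquad\text{and}\qquad
\int_0^1\one\{r>\tau_\theta(w)\}\,d\theta\le w\cdot q(rw).
\]
In particular, $\Rev(F)\le\DirRev(F)$ for every $F$.
\end{lemma}

\begin{proof}
By IC, $a(r)=w\cdot q(rw)\in[0,1]$ is nondecreasing and is a subgradient of the utility of type $rw$ as a function of $r$. By IR, the utility at $r=0$ is nonnegative. Put $\tau_\theta(w)=\inf\{r>0:a(r)>\theta\}$. Then
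\[
p(rw)\le\int_0^r\big(a(r)-a(r')\big)\,dr'=\int_0^{a(r)}\tau_\theta(w)\,d\theta .
\]
The two inequalities follow, because $\theta<a(r)$ implies $\tau_\theta(w)\le r$, and $\tau_\theta(w)<r$ implies $\theta<a(r)$. For the last statement, take expectations in the first inequality and use $p(0)\le0$.
\end{proof}

\section{Lower Bounds via Pricing by Direction}\label{sec:lower}

\subsection{The Construction}

For a nonempty compact set $Q_\ell\subseteq[0,1]^m$, write $h_\ell(v)=\max_{q\in Q_\ell}v\cdot q$. We call a sequence $Q_0,Q_1,\dots$ \emph{nested} if $h_0\le h_1\le\cdots$ on $\R^m_+$. Nested sequences give menus whose incentives are easy to check.

\begin{lemma}\label{lem:nested}
Given a finite nested sequence and prices $0=P_0\le P_1\le\cdots$, offer every lottery in $Q_\ell$ at price $P_\ell$. Then each type $v$ with $h_\ell(v)-h_{\ell-1}(v)>P_\ell$ pays at least $P_\ell$.
\end{lemma}

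\begin{proof}
Her utility from $Q_\ell$ exceeds $h_{\ell-1}(v)$. Her utility from the null entry, or from any of $Q_0,\dots,Q_{\ell-1}$, is at most $h_{\ell-1}(v)$.
\end{proof}

The next lemma builds the crawling set described in the introduction.

\begin{lemma}\label{lem:crawl}
Let $A_1,\dots,A_k\subseteq\Delta$ be disjoint compact sets, and let $0<\eps<1/5$. For all large $N$, with $\eta=(1-5\eps)/N$, there is a nested sequence $Q_0,\dots,Q_{Nk}$ such that
\[
h_\ell(v)-h_{\ell-1}(v)=\eta|v|\qquad\text{whenever }\ell\equiv i\!\!\pmod k\text{ and }\dir(v)\in A_i .
\]
\end{lemma}

\begin{proof}
Choose smooth functions $\phi_1,\dots,\phi_k\ge0$ on $\R^m$ with $\sum_i\phi_i=1$ and $\phi_i=1$ on $A_i$. For $\ell=jk+i$ with $0\le i<k$, define
\[
f_\ell(w)=2\eps+\eps\|w\|_2^2+\eta\big(j+\phi_1(w)+\dots+\phi_i(w)\big).
\]
Then $f_\ell-f_{\ell-1}=\eta\phi_i$ whenever $\ell\equiv i\pmod k$. The Hessian of $f_\ell$ on $\Delta$ is $2\eps I+O(\eta)$, with a constant that depends only on the $\phi_i$. So every $f_\ell$ is convex on $\Delta$ once $N$ is large.

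Restricted to $\Delta$, the tangent plane of $f_\ell$ at $w_0\in\Delta$ is the function $w\mapsto y_\ell(w_0)\cdot w$, where
\begin{align*}
y_\ell(w_0)&=\nabla f_\ell(w_0)+\big(f_\ell(w_0)-w_0\cdot\nabla f_\ell(w_0)\big)\one\\
&=2\eps w_0+(2\eps-\eps\|w_0\|_2^2)\one+\eta j\one+O(\eta).
\end{align*}
The first two terms together have coordinates in $[\eps,4\eps]$, and $0\le\eta j\le1-5\eps$. Hence $y_\ell(w_0)\in[0,1]^m$ for large $N$. Let $Q_\ell=y_\ell(\Delta)$. By convexity, $h_\ell(v)=|v|f_\ell(\dir v)$, and the lemma follows.
\end{proof}

We now aim each step at its own scale of values.

\begin{lemma}\label{lem:stack}
Fix any perturbation model, disjoint compact sets $A_1,\dots,A_k\subseteq\Delta$, and numbers $\alpha_1,\dots,\alpha_k>0$. Suppose that for every $i$ and every $\gamma\in(0,1)$ there are a distribution $\D$ and a price $t>0$ such that $\hD$ has finite mean and
\[
\Pr_{\D}[x\ne0]\le\gamma,\qquad\BRev(\hD)\le1,\qquad t\Pr_{\hD}[\,|v|\ge t,\ \dir(v)\in A_i]\ge\alpha_i .
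\]
Then $\Gap\ge\sum_i\alpha_i$.
\end{lemma}

\begin{proof}
Fix $\eps$, and take $N$, $\eta$ and the sets $Q_\ell$ from Lemma~\ref{lem:crawl}. Set $M_0=1$. For $\ell=1,\dots,Nk$ in turn, let $i\equiv\ell\pmod k$ and apply the hypothesis with
\[
\gamma=\min\{\eps/(Nk),\,\alpha_i\}/M_{\ell-1}.
\]
This gives $\D_\ell$ and a price $t_\ell\ge\alpha_i/\gamma\ge M_{\ell-1}$. Since $\hD_\ell$ has finite mean, we can choose $M_\ell\ge t_\ell$ so that $t\Pr_{\hD_\ell}[|v|\ge t]\le\eps/(Nk)$ for all $t>M_\ell$. The same inequality holds for $0<t\le M_{\ell-1}$, by the choice of $\gamma$.

The measures $\D_\ell$ put total mass at most $\eps$ on nonzero seeds. Let $\D$ be their sum on nonzero seeds, with the remaining mass at $0$. Away from $0$ we have $\hD=\sum_\ell\hD_\ell$. A bundle price lies in at most one interval $(M_{\ell-1},M_\ell]$, so $\BRev(\hD)\le1+\eps$.

Offer $Q_0$ for free and $Q_\ell$ at price $P_\ell=(1-\eps)\eta t_\ell$. These prices are nondecreasing. By Lemmas~\ref{lem:nested} and~\ref{lem:crawl}, if $\ell\equiv i$, then every type with $|v|\ge t_\ell$ and $\dir(v)\in A_i$ pays at least $P_\ell$. So the component $\hD_\ell$ contributes at least $(1-\eps)\eta\alpha_i$ to the revenue. Each $i$ occurs $N$ times, and therefore $\Rev(\hD)\ge(1-\eps)(1-5\eps)\sum_i\alpha_i$. Let $\eps\to0$.
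\end{proof}

\subsection{Scale-Free Models}

In a scale-free model, any distribution can be moved to any scale. We may therefore choose the worst distribution separately for each set of directions.

\begin{proposition}\label{prop:sum}
Fix a scale-free model, disjoint sets $A_1,\dots,A_k\subseteq\Delta$ and prices $t_i>0$. Let $\D_1,\dots,\D_k$ be such that each $\hD_i$ has positive and finite mean. Then
\[
\Gap\ge\sum_{i=1}^k\frac{t_i\Pr_{\hD_i}[\,|v|\ge t_i,\ \dir(v)\in A_i]}{\BRev(\hD_i)} .
\]
\end{proposition}

\begin{proof}
By inner regularity we may assume that the $A_i$ are compact. Discard the zero terms. Given $i$ and $\gamma$, put $\lambda=1/(\gamma\BRev(\hD_i))$. Let $\D$ output $\lambda x$, for $x\sim\D_i$, with probability $\gamma$, and $0$ otherwise. Then $\D$ and the price $\lambda t_i$ satisfy the hypothesis of Lemma~\ref{lem:stack}, with $\alpha_i$ equal to the $i$-th term.
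\end{proof}

\thmDir*

\begin{proof}
Lemma~\ref{lem:ray} shows that the left side is at most the right side. For the converse, fix $\D$ and a price function $\tau$. Given an integer $M$, replace by $0$ every seed with $\E|\hat x|>M$. The new perturbed distribution has finite mean, and its $\BRev$ is no larger. Round $\tau$ down to a multiple of $1/M$, and refuse to sell in directions where $\tau>M$ or $\tau<1/M$.

Only finitely many prices remain. Apply Proposition~\ref{prop:sum} to their level sets, with every $\D_i$ equal to the truncated distribution. It shows that the revenue of the rounded prices on that distribution is at most $\Gap\cdot\BRev(\hD)$. By Fatou's lemma, as $M\to\infty$ the same bound holds for the revenue of $\tau$ on $\hD$.
\end{proof}

For computations it is convenient to work with individual seeds.

\begin{corollary}\label{cor:seeds}
In a scale-free model, for all disjoint sets $A_1,\dots,A_k\subseteq\Delta$ and seeds $x_1,\dots,x_k$ with $\E|\hat x_i|>0$,
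\[
\Gap\ge\sum_{i=1}^k\frac{\E\big[|\hat x_i|\,\one\{\dir(\hat x_i)\in A_i\}\big]}{\E|\hat x_i|}.
\]
\end{corollary}

\begin{proof}
Let $\Lambda\in[1,M^2]$ satisfy $\Pr[\Lambda\ge\lambda]=1/\lambda$ for $\lambda\in[1,M^2]$, and let $\D_i$ be the law of $\Lambda x_i$. Conditioning on $\hat x_i$ shows that $\BRev(\hD_i)\le\E|\hat x_i|$. It also shows that at price $t_i=M$, the $i$-th numerator in Proposition~\ref{prop:sum} is at least
\[
\E\big[|\hat x_i|\,\one\{\dir(\hat x_i)\in A_i,\ 1/M\le|\hat x_i|\le M\}\big].
\]
Let $M\to\infty$.
\end{proof}

\subsection{Square-Shift: The Lower Bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
For $z\in Z$, define a seed $x(z)$ by
\[
x(z)_j=\max\{0,\,(1+\delta)z_j-\delta\}.
\]
This map is continuous, $\|x(z)\|_\infty=1$, and $x(z)_j\le z_j$. If all $z_j>0$ and $1<\rho<1+\delta$, then
\[
x(z)_j\le z_j<\rho z_j<(1+\delta)z_j\le x(z)_j+\delta .
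\]
So $\rho z$ lies in the interior of $\Cube(x(z))$.

Partition $Z$ into finitely many cells of diameter at most $\zeta$, and pick one point in each. Let $x^\zeta(z)$ be the seed of the point picked in the cell of $z$. Corollary~\ref{cor:seeds} gives
\[
\Gap(m,\delta)\ge\int_Z\int_1^{1+\delta}\frac{\rho|z|\cdot\one\{\rho z\in\Cube(x^\zeta(z))\}}{|x^\zeta(z)|+\delta m/2}\cdot\frac{\rho^{m-1}}{\delta^m}\,d\rho\,dz .
\]
As $\zeta\to0$, the indicator tends to $1$ almost everywhere. By Fatou's lemma and~\eqref{eq:facts},
\begin{equation}\label{eq:lower}
\Gap(m,\delta)\ge S\cdot\bar\rho\cdot\E_z\Big[\frac{|z|}{|x(z)|+\delta m/2}\Big],
\qquad\text{where}\quad
\bar\rho=\frac{\int_1^{1+\delta}\rho^m\,d\rho}{\int_1^{1+\delta}\rho^{m-1}\,d\rho}.
\end{equation}
The number $\bar\rho$ is the mean of a nondecreasing density on $[1,1+\delta]$, so $\bar\rho\ge1+\delta/2$. Using $|x(z)|\le|z|$, Jensen's inequality and~\eqref{eq:facts}, the expectation is at least
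\[
\frac1{1+\frac\delta2\E_z[m/|z|]}\ge\frac1{1+\delta}.\qedhere
\]
\end{proof}

\subsection{A Barrier for All Models}

\thmBarrier*

\begin{proof}
The set $X=\{x\in[0,1]^m:|x|\ge m/2\}$ has volume $1/2$. Take a maximal family $x_1,\dots,x_k\in X$ whose directions have pairwise $\ell_1$-distance more than $16\delta$.

We first show that $k$ is large. Dropping the last coordinate maps $\Delta$ onto a set of volume $1/(m-1)!$. It maps an $\ell_1$-ball of radius $16\delta$ into a set of volume $(32\delta)^{m-1}/(m-1)!$. So such a ball covers at most a $(32\delta)^{m-1}$ fraction of $\Delta$. The set $\{v\in\R^m_+:|v|\le m\}$ contains $X$ and has volume $m^m/m!\le e^m$, and a uniform point of it has a uniform direction. Maximality therefore gives $1/2\le ke^m(32\delta)^{m-1}$. As $32e<100$, we get $k\ge\frac1{2e}(100\delta)^{-(m-1)}$.

Let $A_i\subseteq\Delta$ be the closed $\ell_1$-ball of radius $8\delta$ around $\dir(x_i)$. These sets are disjoint. Given $\gamma$, let $x$ be the multiple of $x_i$ with $\gamma(1+2\delta)|x|=1$. Let $\D$ put mass $\gamma$ on $x$ and the rest on $0$. We have $\E\|\hat x-x\|_1\le2\delta|x|$, so $\BRev(\hD)\le\gamma\E|\hat x|\le1$.

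By Markov's inequality, $\|\hat x-x\|_1\le4\delta|x|$ with probability at least $1/2$. In that event $|\hat x|\ge(1-4\delta)|x|$ and $\dir(\hat x)\in A_i$. So Lemma~\ref{lem:stack} applies with $t=(1-4\delta)|x|$ and $\alpha_i=\frac{1-4\delta}{2(1+2\delta)}\ge0.47$. Finally, $0.47/(2e)>1/12$.
\end{proof}

\section{Square-Shift Upper Bounds}\label{sec:upper}

Throughout this section, $\kappa=\min\{4,1+8\delta\}$.

\subsection{Square-Shift: One Buyer}

Fix $\D$. Under $\hD$, the pair $(|v|,\,v/\|v\|_\infty)$ has a density $g(r,z)$ on the event $v\ne0$. Its tail $G(t,z)=\int_t^\infty g(r,z)\,dr$ equals $\E_{x\sim\D}[G_x(t,z)]$, where $G_0=0$ and
\[
G_x(t,z)=\frac1{(\delta\|x\|_\infty)^m}\int_0^\infty\rho^{m-1}\,\one\{\rho z\in\Cube(x),\ \rho|z|\ge t\}\,d\rho .
\]
Let $H(t,z)$ be the set of nonzero seeds whose cube contains a point $\rho z$ with $\rho|z|\ge t$. Any such point has $\|x\|_\infty\le\rho\le(1+\delta)\|x\|_\infty$. So~\eqref{eq:facts} gives $G_x\le S/m$, and
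\begin{equation}\label{eq:density}
G(t,z)\le\frac Sm\Pr_{x\sim\D}[x\in H(t,z)].
\end{equation}
The next lemma charges the seeds in $H(t,z)$ to a bundle price.

\begin{lemma}\label{lem:charge}
For all $t>0$ and $z\in Z$,
\[
t\Pr[x\in H(t,z)]\le\min\{4,\,1+4\delta m/|z|\}\cdot\BRev_{\ge t/4}(\hD).
\]
Consequently, for all $T\ge0$,
\begin{equation}\label{eq:key}
\int_Z\,\sup_{t\ge4T}\,tG(t,z)\,dz\le\kappa S\cdot\BRev_{\ge T}(\hD).
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in H(t,z)$, with witness $\rho z$, and put $s=\|x\|_\infty\le\rho$. Then $|x|+\delta ms\ge\rho|z|\ge t$. The distribution of $|\hat x|$ is symmetric about $|x|+\delta ms/2\ge t/2$. So given $x$, the bundle sells at price $t/2$ with probability at least $1/2$. This proves the bound with factor $4$.

Now let $y=\delta m/|z|$. We may assume $y\le3/4$, since otherwise $1+4y>4$. Then
\[
|\hat x|\ge|x|\ge\rho|z|-\delta m\rho\ge(1-y)t .
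\]
So the bundle sells with certainty at price $(1-y)t\ge t/4$. This proves the bound with factor $1/(1-y)\le1+4y$.

To obtain~\eqref{eq:key}, combine this with~\eqref{eq:density}, integrate over $Z$, and use $\E_z[y]\le2\delta$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ray} and~\eqref{eq:key} with $T=0$,
\[
\Rev(\hD)\le\DirRev(\hD)\le\int_Z\sup_t\,tG(t,z)\,dz\le\kappa S\cdot\BRev(\hD).\qedhere
\]
\end{proof}

\subsection{Square-Shift: Many Buyers}

Even when all directions are fixed, different buyers can receive different items. We therefore bound each buyer's payment separately, by a form of virtual welfare. One lemma serves both notions of truthfulness.

\begin{lemma}\label{lem:virtual}
For a single buyer with $\BRev(\hD)<\infty$, there are a number $c\ge0$ and a function $\varphi:\R^m_+\to[0,1]$, depending only on $\hD$, such that:
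\begin{enumerate}
\item[(i)] every mechanism satisfies $\E[p(v)]\le c+\E[\varphi(v)\,v\cdot q(v)]$;
\item[(ii)] for every $T\ge0$, $\;c+\E\big[\varphi(v)\,|v|\,\one\{|v|\ge4T\}\big]\le\kappa S\cdot\BRev_{\ge T}(\hD)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi(t,z)=\sup_{t'\ge t}t'G(t',z)$. This is finite by Lemma~\ref{lem:charge}, and nonincreasing in $t$. For $a\le t\le b$ we have $tG(t,z)\le\int_t^brg(r,z)\,dr+bG(b,z)$. Hence
\[
0\le\psi(a,z)-\psi(b,z)\le\int_a^brg(r,z)\,dr .
\]
It follows that there is a function $\varphi(r,z)\in[0,1]$ with
\[
\psi(t,z)=\psi(\infty,z)+\int_t^\infty\varphi(r,z)\,rg(r,z)\,dr .
\]
Regard $\varphi$ as a function of $v=rz/|z|$, set $\varphi(0)=0$, and put $c=\int_Z\psi(\infty,z)\,dz$. The left side of (ii) equals $\int_Z\psi(4T,z)\,dz$, so (ii) is~\eqref{eq:key}.

For (i), fix $z$ and put $w=z/|z|$. The two inequalities of Lemma~\ref{lem:ray} give
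\[
\int_0^\infty p(rw)g(r,z)\,dr\le\int_0^1\psi(\tau_\theta(w),z)\,d\theta
\le\psi(\infty,z)+\int_0^\infty\varphi(r,z)\,\big(rw\cdot q(rw)\big)\,g(r,z)\,dr .
\]
Integrate over $Z$ and use $p(0)\le0$.
\end{proof}

\thmMulti*

\begin{proof}
We may assume that $\Ronen(\hD)$ is finite. Let $F_i$ be the law of $v_i$ given $v_{-i}$. The perturbations are independent, so $F_i$ is the Square-Shift perturbation of the conditional law of buyer $i$'s seed. Also, $\BRev(F_i)\le\max\{T_i,\BRev_{\ge T_i}(F_i)\}$ is almost surely finite. We claim that
\begin{equation}\label{eq:perbuyer}
\E[p_i]\le\kappa S\cdot\E\big[\BRev_{\ge T_i}(F_i)\big]+\E\big[v_i\cdot q_i\,\one\{|v_i|<4T_i\}\big].
\end{equation}

In the dominant-strategy case, fixing $v_{-i}$ leaves a single-buyer mechanism, and we apply Lemma~\ref{lem:virtual}(i) to it. In the Bayesian case with independent buyers, $F_i$ does not depend on $v_{-i}$. We apply (i) to the interim mechanism and write the interim allocation as an average over $v_{-i}$. In both cases it remains to bound $c+\E[\varphi(v_i)\,v_i\cdot q_i\mid v_{-i}]$ for each $v_{-i}$. On the event $|v_i|<4T_i$, use $\varphi\le1$. On its complement, use $v_i\cdot q_i\le|v_i|$ and then (ii) with $T=T_i$. This proves~\eqref{eq:perbuyer}.

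Summed over $i$, the first terms give $\kappa S\cdot\Ronen(\hD)$. For the second terms, let $Y$ be the second-highest bundle value (zero if $n=1$), and fix a buyer with the highest bundle value. She has $T_i=Y$, so she contributes at most $4Y$. The other buyers value each item at most $Y$, so together they contribute at most $mY$. Since $Y\le\sum_iT_i\one\{|v_i|\ge T_i\}$, we have $\E[Y]\le\Ronen(\hD)$. This proves the displayed inequality.

If $m\ge2$ and $\delta\le1$, then $S\ge m/\delta$, so $m+4\le3m\le3\delta S$. This gives the factor $\min\{7,1+11\delta\}$. The lower bound follows from Theorem~\ref{thm:main} by giving all buyers but one the value $0$.
\end{proof}

\section{Extension to Larger Menus}\label{sec:menus}

In this section $m\ge2$ is fixed, $\delta\le1$, all payments are nonnegative, and implied constants depend only on $m$. An entry has \emph{class} $k\in\mathbb Z$ if its price lies in $[2^k,2^{k+1})$. Both halves of Theorem~\ref{thm:menu} rest on the following packing bound.

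\begin{lemma}\label{lem:caps}
Let $0<\eta\le1$, $q_0=0$, and $q_1,\dots,q_N\in[0,1]^m$. Suppose that for each $i\ge1$ some $w_i\in\Delta$ satisfies $w_i\cdot q_i\ge\eta+\max_{j<i}w_i\cdot q_j$. Then $N=O(\eta^{-(m+1)/2})$.
\end{lemma}

\begin{proof}
Let $u_i=w_i/\|w_i\|_2$. Since $\|w_i\|_2\le1$, we have $u_i\cdot(q_i-q_j)\ge\eta$ for $j<i$. Consider the caps
\[
\{y\in\R^m:\ \|y-q_i\|_2\le1,\ u_i\cdot(y-q_i)>1-\eta\}.
\]
A point $y$ of the $i$-th cap has $u_i\cdot(y-q_j)>1$ for all $j<i$, so it lies in no earlier cap. Each cap has height $\eta$ and base radius at least $\sqrt\eta$, hence volume $\Omega(\eta^{(m+1)/2})$. All of them lie in $[-1,2]^m$.
\end{proof}

\subsection{Small Menus Earn Little}

\begin{proposition}\label{prop:small}
For every distribution $F$ on $\R^m_+$, $\;\Rev_C(F)=O(C^{(m-1)/(m+1)})\cdot\BRev(F)$.
\end{proposition}

\begin{proof}
Fix a menu with at most $C$ entries. For each nonempty class $k$, define
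\[
\gamma_k=\max_{(q,p)\text{ of class }k}\ \max_{w\in\Delta}\ \min_{(q',p'):\,p'<2^{k-1}}\ w\cdot(q-q')\le1,
\]
where $(q',p')$ ranges over the menu, including the null entry. If $v$ chooses an entry $(q,p)$ of class $k$, then IC gives $v\cdot(q-q')\ge p-p'\ge2^{k-1}$ for all these $(q',p')$. So $\gamma_k|v|\ge2^{k-1}$. A class with $\gamma_k\le0$ therefore earns nothing, and any other class earns at most
\[
2^{k+1}\Pr[\,|v|\ge2^{k-1}/\gamma_k]\le4\gamma_k\BRev(F).
\]
Consider the classes of one parity that have $\gamma_k\ge\eta$. Their maximizing entries, in increasing order of $k$, satisfy the hypothesis of Lemma~\ref{lem:caps}. Hence the $j$-th largest $\gamma_k$ is at most $O(j^{-2/(m+1)})$. Sum over $j\le C$.
\end{proof}

\subsection{Compressing a Mechanism}

We treat two kinds of buyers separately. Those who pay at least an $\eta$ fraction of their bundle value can be served by a short menu, with no smoothing at all.

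\begin{lemma}\label{lem:sparse}
For every mechanism $(q,p)$, every $0<\eta\le1$ and every $p_0>0$, there is a menu of size $O(\eta^{-(m+1)/2})$ with the following property. Whenever $p(v)\ge\max\{\eta|v|,p_0\}$, every type $\lambda v$ with $\lambda\ge1$ pays at least $p(v)/32$.
\end{lemma}

\begin{proof}
Keep the null entry. Go through the classes in increasing order, starting from the class of $p_0$. While the current class has an entry whose value in some direction $w\in\Delta$ exceeds that of all kept entries by at least $\eta/8$, keep that entry. By Lemma~\ref{lem:caps}, only $O(\eta^{-(m+1)/2})$ entries are ever kept. Offer them at one eighth of their original prices.

Let $P=p(v)\ge\max\{\eta|v|,p_0\}$ have class $k$, and put $V=v\cdot q(v)$. When class $k$ is finished, some kept entry is worth at least $V-\eta|v|/8\ge V-P/8$ to $v$. Its new price is at most $P/4$, so it gives $\lambda v$ utility at least $\lambda(V-3P/8)$.

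On the other hand, consider the null entry or an entry of class at most $k-2$. Its original price is at most $P/2$. By IC and IR, it is worth at most $\lambda(V-P/2)$ to $\lambda v$. So $\lambda v$ chooses an entry of class at least $k-1$, and pays at least $2^{k-1}/8\ge P/32$.
\end{proof}

The remaining buyers pay in many small installments. Smoothing lets us merge these into installments of size $\eta$, after which Lemma~\ref{lem:sparse} applies again.

\begin{lemma}\label{lem:merge}
Let $\delta\le\sigma\le1$ and $\eta=\sigma^2$, and suppose that $\BRev(\hD)<\infty$ in the Square-Shift model. For every mechanism $(q,p)$, there is a menu of size $O(\sigma^{-(m+1)})$ whose revenue on $\hD$ is at least
\[
\Omega\big((\delta/\sigma)^{m-1}\big)\cdot\E\big[\min\{p(v),\eta|v|\}\big].
\]
\end{lemma}

\begin{proof}
All balls and volumes in this proof are Euclidean and are taken in the hyperplane that contains $\Delta$. Let $\omega$ be the volume of a ball of radius $\sigma$. Choose a maximal $\sigma$-separated set of centers $c\in\Delta$, and partition $\Delta$ into cells $V_c\subseteq B(c,\sigma)$. Put $B_c=B(c,3m\sigma)$. Each point lies in only $O(1)$ of the balls $B(c,6m\sigma)$.

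For $t>0$ and $w$ in the hyperplane, let
\[
u_t(w)=\max\Big\{0,\ \sup_v\big(w\cdot q(v)-p(v)/t\big)\Big\}.
\]
This function is convex and $O(1)$-Lipschitz in $w$, and nondecreasing in $t$. For $w\in\Delta$, it is the utility of type $tw$ divided by $t$. Hence, on $\Delta$, we have $0\le u_t\le1$ and $u_{t'}(w)-u_t(w)=\int_t^{t'}p(rw)\,r^{-2}dr$. Set $\pi(r,w)=\min\{p(rw),\eta r\}$, and define
\[
a_c(t)=\frac1\omega\int_{V_c}\int_0^t\frac{\pi(r,w)}{r^2}\,dr\,dw,
\qquad
b_c(t)=t\Pr_{\hD}\Big[|v|\ge\frac t{4m},\ \dir(v)\in B_c\Big].
\]
Then $a_c(\infty)\le1$, $\;0\le a_c'(t)\le\eta/t$, and $b_c\le4m\BRev(\hD)$.

\medskip\noindent\textbf{Step one: bounding the payments.}
In this step we write $g(r,w)$ and $G(t,w)$ for the densities with respect to $dw$. They differ from those of Section~\ref{sec:upper} by factors that are bounded above and below.

Suppose that $\Cube(x)$ contains a point with direction $w\in V_c$ and bundle value at least $t/2$. Then $\|x\|_\infty\ge t/(4m)$. So every point of the cube has bundle value at least $t/(4m)$. Its direction is within $2m\delta$ of $w$, and thus lies in $B_c$. By~\eqref{eq:density},
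\[
tG(t/2,w)\le O(\delta^{-(m-1)})\,b_c(t)\qquad\text{for }w\in V_c .
\]
Since $\pi$ is nondecreasing in $r$, we have $\pi(r,w)\le2r\int_r^{2r}\pi(t,w)\,t^{-2}dt$. Integrating against $g(r,w)$ gives
\begin{equation}\label{eq:stepone}
\begin{aligned}
\E[\min\{p(v),\eta|v|\}]&\le\int_\Delta\int_0^\infty\frac{\pi(t,w)}{t^2}\cdot2tG(t/2,w)\,dt\,dw\\
&\le O\big((\sigma/\delta)^{m-1}\big)\sum_c\int_0^\infty b_c\,da_c .
\end{aligned}
\end{equation}

\noindent\textbf{Step two: merging installments.}
For each $c$, cut $(0,\infty)$ into finitely many consecutive intervals. We choose them so that $a_c$ grows by exactly $\eta$ on each, except on the last, where it grows by at most $\eta$. In the $j$-th interval, choose a point $t_{c,j}$ at which $b_c$ is at least half of its supremum over that interval. Then
\begin{equation}\label{eq:steptwo}
\int_0^\infty b_c\,da_c\le2\eta\sum_jb_c(t_{c,j}).
\end{equation}
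Because $a_c'(t)\le\eta/t$, we have $t_{c,j+2}\ge e\,t_{c,j}$. The rounding error
\[
\xi_c(t)=\eta\cdot\#\{j:t_{c,j}\le t\}-a_c(t)
\]
satisfies $|\xi_c(t)|\le\eta$.

\medskip\noindent\textbf{Step three: restoring convexity.}
Choose smooth functions $\chi_c$ with values in $[0,1]$ that equal $1$ on $B_c$ and vanish outside $B(c,6m\sigma)$. We take their first and second derivatives to be $O(\sigma^{-1})$ and $O(\sigma^{-2})$, respectively. Define
\[
f_t(w)=\frac1\omega\int_{B(w,7m\sigma)}u_t(w')\,dw'+\sum_c\xi_c(t)\chi_c(w)+K_1\|w\|_2^2 .
\]
The first term is convex in $w$. The second has Hessian $O(\eta/\sigma^2)=O(1)$. So $f_t$ is convex for a suitable constant $K_1$.

If $\chi_c(w)>0$, then $V_c\subseteq B(w,7m\sigma)$. The cells are disjoint and $\pi(r,w')\le p(rw')$. So from $t$ to $t'>t$, the first term grows by at least $\sum_c\chi_c(w)(a_c(t')-a_c(t))$. Therefore
\begin{equation}\label{eq:jump}
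f_{t'}(w)-f_t(w)\ge\eta\sum_c\chi_c(w)\cdot\#\{j:t<t_{c,j}\le t'\}.
\end{equation}

Near $\Delta$, the function $f_t$ is $O(1)$-bounded and $O(1)$-Lipschitz. Its supporting planes at points of $\Delta$ can therefore be written as $w\mapsto y\cdot w$ with $\|y\|_\infty\le K_2$, for a constant $K_2\ge1$. Let $Q_t\subseteq[0,1]^m$ be the closure of the set of vectors $(y+K_2\one)/(2K_2)$. Then
\[
\max_{q\in Q_t}v\cdot q=|v|\cdot\frac{f_t(\dir v)+K_2}{2K_2}.
\]
By~\eqref{eq:jump}, the sets $Q_t$ are nested.

\medskip\noindent\textbf{Step four: the menu.}
For each $t$ among the $t_{c,j}$, offer $Q_t$ at price $\eta t/(16mK_2)$. Also offer $Q_{t_0}$ for free, for some $t_0$ smaller than all the $t_{c,j}$. Suppose that $\dir(v)\in B_c$ and $|v|=t_{c,j}/(4m)$. By~\eqref{eq:jump}, this type values $Q_{t_{c,j}}$ more than the preceding set by at least $\eta|v|/(2K_2)$, which is twice its price. By Lemma~\ref{lem:nested}, she pays at least $\eta|v|/(4K_2)$.

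Apply Lemma~\ref{lem:sparse} to this menu, with $\eta/(4K_2)$ in place of $\eta$ and with $p_0$ equal to the smallest positive price. We obtain a menu of size $O(\sigma^{-(m+1)})$. In it, every $v$ with $\dir(v)\in B_c$ and $|v|\ge t_{c,j}/(4m)$ pays $\Omega(\eta t_{c,j})$. Each direction lies in $O(1)$ of the balls $B_c$, and the $t_{c,j}$ grow geometrically in $j$. So every $v\neq0$ pays at least
\[
\Omega(\eta)\sum_{c,j}t_{c,j}\,\one\{|v|\ge t_{c,j}/(4m),\ \dir(v)\in B_c\}.
\]
The revenue is thus at least $\Omega(\eta)\sum_{c,j}b_c(t_{c,j})$. Together with~\eqref{eq:stepone} and~\eqref{eq:steptwo}, this proves the lemma.
\end{proof}

\thmMenu*

\begin{proof}
Since $\delta\le1$, we have $S=\Theta(\delta^{-(m-1)})$. The ratio is always at least $1$, so the lower bound follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:small}.

For the upper bound, choose a constant $C_0\ge1$ such that Lemmas~\ref{lem:sparse} and~\ref{lem:merge}, with $\eta=\sigma^2$, both give menus of size at most $C_0\sigma^{-(m+1)}$. If $C<C_0$, Theorem~\ref{thm:main} suffices. Otherwise put $\sigma=\max\{\delta,(C_0/C)^{1/(m+1)}\}\le1$, so that both menus have at most $C$ entries. For any mechanism,
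\[
\E[p(v)]\le\E\big[p(v)\,\one\{p(v)\ge\eta|v|\}\big]+\E\big[\min\{p(v),\eta|v|\}\big].
\]
The first term is at most $32\Rev_C(\hD)$, by Lemma~\ref{lem:sparse} with $p_0\to0$. The second is $O((\sigma/\delta)^{m-1})\Rev_C(\hD)$, by Lemma~\ref{lem:merge}. Substituting the value of $\sigma$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HN}]
The upper bound is Proposition~\ref{prop:small}. For the lower bound, put $\delta=C^{-1/(m+1)}$. Theorem~\ref{thm:main} gives a distribution $\D$ with $\Rev(\hD)=\Omega(C^{(m-1)/(m+1)})\BRev(\hD)$. Theorem~\ref{thm:menu} gives $\Rev_C(\hD)=\Omega(\Rev(\hD))$.
\end{proof}

\section{Conclusion and Future Directions}

The worst-case loss from bundling under Square-Shift is $(1+1/\delta)^m-(1/\delta)^m$, up to universal constants. We have found the leading constant both as $\delta\to0$ and, for one buyer, as $m\to\infty$. For fixed $m$ and $\delta$, Theorem~\ref{thm:dir} expresses the exact value through one-dimensional pricing problems, but we do not have a closed form for it.

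The main question we leave open concerns near-optimal menus. For fixed $m$ and $\eps$, Theorem~\ref{thm:menu} shows that a $(1-\eps)$-approximation needs $\Omega(\delta^{-(m+1)})$ entries. Our matching upper bound gives only a constant approximation, with a constant that depends on $m$. Do $O_{m,\eps}(\delta^{-(m+1)})$ entries suffice for a $(1-\eps)$-approximation?

Theorem~\ref{thm:barrier} also limits what other smoothed models can offer. If the perturbation is small relative to each buyer's values, then a subexponential guarantee for bundling must restrict the unperturbed distribution as well. It would be interesting to find weak restrictions that suffice.

\appendix
\section{The Limit of Many Items}\label{app:limit}

We prove the last statement of Theorem~\ref{thm:main}. Fix $\delta$, and let $m\to\infty$. Then $S\sim(1+1/\delta)^m$. Put $\vartheta=\delta/(1+\delta)$, so that the claimed limit is $1/((1-\vartheta)^2+\vartheta)$. We write $a^+=\max\{a,0\}$.

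\paragraph{Lower bound.}
In~\eqref{eq:lower}, we have $\bar\rho\to1+\delta$. By the law of large numbers, $|z|/m\to1/2$ and $|x(z)|/m\to1/(2(1+\delta))$ in probability. Hence
\[
\liminf_{m\to\infty}\frac{\Gap(m,\delta)}S\ge\frac{1+\delta}{\frac1{1+\delta}+\delta}=\frac{(1+\delta)^2}{1+\delta+\delta^2}.
\]

\paragraph{Upper bound.}
Fix $0<\eps<1-\vartheta$. All $o(1)$ terms below are uniform in $\D$, $t$ and $z$. For $x\in H(t,z)$, let $s=\|x\|_\infty$, and let $\rho_x$ be the largest $\rho$ with $\rho z\in\Cube(x)$. Then $\rho_x\ge t/|z|$.

If $\rho_x\le(1-\eps)(1+\delta)s$, then
\[
G_x(t,z)\le\frac{(1-\eps)^m(1+\delta)^m}{m\delta^m}=o(S/m).
\]
By Lemma~\ref{lem:charge}, these seeds contribute $o(S/m)\BRev(\hD)$ to $tG(t,z)$.

Every other seed in $H(t,z)$ has $\vartheta\rho_x\le\delta s\le\vartheta\rho_x/(1-\eps)$. Hence $x_j\ge\rho_x(z_j-\vartheta/(1-\eps))^+$ for all $j$. With probability $1-o(1)$, the perturbation adds at least $(1-\eps)\delta sm/2$ to the bundle value. In that event,
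\[
|\hat x|\ge\rho_xY(z)\ge\frac{tY(z)}{|z|},
\qquad\text{where}\quad
Y(z)=\sum_j\Big(z_j-\frac\vartheta{1-\eps}\Big)^++\frac{(1-\eps)\vartheta m}2 .
\]
Comparing with the bundle price $tY(z)/|z|$, and using $G_x\le S/m$, we see that these seeds contribute at most $(1+o(1))\frac Sm\frac{|z|}{Y(z)}\BRev(\hD)$ to $tG(t,z)$. Taking the supremum over $t$ and integrating over $Z$ gives
\[
\Gap(m,\delta)/S\le(1+o(1))\,\E_z\big[|z|/Y(z)\big]+o(1).
\]
The ratio $|z|/Y(z)$ is at most $2/((1-\eps)\vartheta)$. It converges in probability to
\[
\Big(\big(1-\tfrac\vartheta{1-\eps}\big)^2+(1-\eps)\vartheta\Big)^{-1}.
\]
Let $m\to\infty$ and then $\eps\to0$. \qed

\end{document}
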